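\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\geucl}{g_{\mathbb{E}}}
\newcommand{\BL}{_{\mathrm{BL}}}
\newcommand{\cur}[1]{[\![#1]\!]}

\title{A short proof of the convergence of Brill-Lindquist-Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benko and Stavrov Allen showed that a charged dust cloud is a limit of Brill-Lindquist initial data with a growing number of point sources. Each non-extreme source has a unique nearby horizon. The region outside the horizons, truncated if its wells are deep, converges to the cloud in the intrinsic flat sense, and also in the Gromov-Hausdorff sense if its wells are shallow. We give a short, self-contained proof of these theorems. The horizons come from the implicit function theorem, applied in an unknown for which the equation stays non-degenerate in the extreme limit. Both limits are then read off from one embedding into a Banach space. The argument also gives universal constants in the horizon theorem and a rate for the intrinsic flat convergence.
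\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A cloud of dust is meant to stand for a large number of small bodies. In Newtonian gravity this is justified by the convergence of Riemann sums to integrals. In general relativity each point source opens a neck in space, possibly a very long one, and it is less clear in what sense a space with many necks resembles a smooth cloud. Korzy\'nski \cite{K} studied this question for closed universes filled with black holes. Sormani and Stavrov Allen \cite{SS} used intrinsic flat convergence to treat well separated sources of small total mass. Benko and Stavrov Allen \cite{BS} then answered it for compactly supported, conformally flat charged dust.

Three results are presented in \cite{BS} as the main ones: a theorem on horizons, a Gromov-Hausdorff estimate, and finally the intrinsic flat convergence theorem. The first is needed even to state the other two. We reprove all three, without using any result of \cite{BS}.

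\subsection{Brill-Lindquist metrics}
Take finitely many \emph{sources} $p_i\in\R^3$ with parameters $\alpha_i,\beta_i\ge0$ and $m_i:=\alpha_i+\beta_i>0$. The Brill-Lindquist metric \cite{BL} on the complement of the sources is
$$g\BL=(\chi\BL\psi\BL)^2\geucl,\qquad \chi\BL=1+\sum_i\frac{\alpha_i}{|x-p_i|},\qquad \psi\BL=1+\sum_i\frac{\beta_i}{|x-p_i|},$$
where $\geucl$ is the Euclidean metric. A source is \emph{extreme} if $\alpha_i\beta_i=0$. We write $\chi^{(i)}$ and $\psi^{(i)}$ for $\chi\BL$ and $\psi\BL$ with the $i$-th term omitted, and we set
$$\rho_i:=\left(\frac{\alpha_i\beta_i}{\chi^{(i)}(p_i)\,\psi^{(i)}(p_i)}\right)^{1/2}\le\sqrt{\alpha_i\beta_i}\le\frac{m_i}{2}.$$

\subsection{Brill-Lindquist-Riemann sums and charged dust clouds}
Let $A,B\ge0$ be smooth functions supported in $[-D,D]^3$. We use $D$ as the unit of length, so that $D=1$. Nothing is lost, since a dilation by $D$ multiplies Gromov-Hausdorff distances by $D$ and intrinsic flat distances by a factor between $D^3$ and $D^4$. The metric of the dust cloud is
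$$g=(\chi\psi)^2\geucl,\qquad \chi(x)=1+\int\frac{A(y)}{|x-y|}\,dy,\qquad \psi(x)=1+\int\frac{B(y)}{|x-y|}\,dy.$$
Divide $[-1,1]^3$ into $8n^3$ cubes of side $1/n$, with centers $p_{i,n}$. Choose $\alpha_{i,n},\beta_{i,n}\ge0$ so that
$$\C(\alpha,A):=\sup_{i,n}n\,|n^3\alpha_{i,n}-A(p_{i,n})|\quad\text{and}\quad \C(\beta,B):=\sup_{i,n}n\,|n^3\beta_{i,n}-B(p_{i,n})|$$
are finite. The Brill-Lindquist metric $g_n=(\chi_n\psi_n)^2\geucl$ with these data is called a \emph{Brill-Lindquist-Riemann sum}. Its sources are the centers at which $m_{i,n}:=\alpha_{i,n}+\beta_{i,n}>0$.

The length of the necks is measured by
$$\ell_n:=\max_i\, m_{i,n}\,|\ln(\alpha_{i,n}\beta_{i,n})|,$$
where the maximum is over the sources. It is $\infty$ if some source is extreme, and $0$ if there are no sources. The sequence has \emph{deep wells} if $\sup_n\ell_n=\infty$. It has \emph{shallow wells} if it has no deep wells and $\ell_n\to0$.

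\subsection{The main results}

\subsubsection{Control parameters}
As in \cite{BS}, a constant is of class $\C$ if it is a polynomial with universal non-negative coefficients in $\|A\|_\infty$, $\|B\|_\infty$, $\C(\alpha,A)$ and $\C(\beta,B)$. It is of class $\C^+$ if $\|dA\|_\infty$ and $\|dB\|_\infty$ are allowed as well. The letter $C$ always denotes a constant of class $\C^+$, which may change from line to line.

\subsubsection{The result for general Brill-Lindquist metrics}
By a minimal surface we mean a closed immersed one.

\begin{theorem}\label{thm:horizon}
There are universal constants $\e_0\in(0,1)$ and $C_0$, with $C_0\e_0\le\frac12$, for which the following holds. Let $p_i$ be a source whose distance to every other source is at least $\sigma$, and suppose that $\e:=m_i/\sigma\le\e_0$.
\begin{enumerate}
\item If $\alpha_i\beta_i\neq0$, there is a smooth function $S_i$ on $S^2$ with $|S_i-\rho_i|\le C_0\,\e\rho_i$ whose radial graph $\Sigma_i=\{p_i+S_i(\omega)\omega\}$ is minimal for $g\BL$. It is the only minimal surface in the region $0<|x-p_i|\le\sigma/2$.
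\item If $\alpha_i\beta_i=0$, this region contains no minimal surface.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.11]{BS}, where the constants may depend on the other sources and uniqueness is asserted in a smaller ball.

\subsubsection{The results for Brill-Lindquist-Riemann sums}
The constant $M=\|A\|_\infty+\|B\|_\infty+\C(\alpha,A)+\C(\beta,B)$ satisfies $m_{i,n}\le M/n^3$. From now on we assume that
$$n\ge4+M/\e_0,$$
a threshold of class $\C$. Theorem \ref{thm:horizon} then applies at every source with $\sigma=1/n$, and each horizon $\Sigma_{i,n}$ lies in $|x-p_{i,n}|<m_{i,n}<n^{-2}$.

Fix $R>\sqrt3$, and let $d$ be the length distance of $g$ on the Euclidean ball $B_R=\{|x|<R\}$. Let $\V_{n,R}$ be $B_R$ with the sources and the closed regions bounded by the horizons removed. Let $d_n$ be the length distance of $(\V_{n,R},g_n)$, and put
$$\V_{n,R,R'}:=\{x\in\V_{n,R}\,:\,d_n(0,x)<R'\}.$$
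This set may carry either its own length distance or the restriction of $d_n$. Our results hold for both.

\begin{theorem}\label{thm:GH}
If $\ell_n<\infty$, then
$$d^{GH}\big((\V_{n,R},g_n),(B_R,g)\big)\le C\Big(\frac Rn+\ell_n\Big).$$
In particular, a sequence with shallow wells converges to $(B_R,g)$ in the Gromov-Hausdorff sense.
\end{theorem}

\begin{theorem}\label{thm:IF}\
\begin{enumerate}
\item If $\ell_n<\infty$, then
$$d_{\mathcal{IF}}\big((\V_{n,R},g_n),(B_R,g)\big)\le C\Big(\frac{R^4}{n}+\frac{\ell_n}{n^3}\Big).$$
In particular, $(\V_{n,R},g_n)\to(B_R,g)$ in the intrinsic flat sense if there are no deep wells.
\item Fix $R'>R_0:=\sup_{x\in B_R}d(0,x)$. For every sequence, with or without deep wells, and for all large $n$,
$$d_{\mathcal{IF}}\big((\V_{n,R,R'},g_n),(B_R,g)\big)\le C\Big(\frac{R^4}{n}+\frac{R'}{n^3}\Big).$$
In particular, $(\V_{n,R,R'},g_n)\to(B_R,g)$ in the intrinsic flat sense.
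\end{enumerate}
\end{theorem}

These contain \cite[Theorems 1.15 and 1.16]{BS}. Indeed $R_0\le R\sup\chi\psi$, so part (2) covers the range $R'\gg R$ considered there. The rates in Theorem \ref{thm:IF} do not appear in \cite{BS}.

\subsection{Conclusions}
Several ideas are taken from \cite{BS}: rescaling around a source, proving uniqueness first with round spheres and then with dilates of the horizon, and cutting the necks at radius $n^{-2}$. The proof becomes simpler in three places.

First, the linearized minimal surface equation degenerates as a source approaches extremality. In \cite{BS} this is handled by an auxiliary semi-linear problem, sub- and super-solutions, a Sobolev bootstrap and a carefully tuned contraction. We remove the degeneracy by a linear change of the unknown, after which the implicit function theorem suffices. In addition, an identity for $1/|x-q|$ gives uniqueness out to $\sigma/2$, so no derivative estimates for the Riemann sums are needed.

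Second, outside its horizon every neck satisfies the same two-sided bound \eqref{eq:neck} as an extreme one. All length and volume estimates follow from that bound, and deep wells need no separate argument.

Third, the theorem of Lakzian and Sormani \cite{LS}, on which the intrinsic flat estimate of \cite{BS} rests, is replaced by a straight-line homotopy in a Banach space. No diameter estimate is needed, and the same embedding gives Theorem \ref{thm:GH}.

Apart from textbook analysis and metric geometry, we use only the basic properties of currents recalled in Section \ref{sec:IFreview}.

\section{The horizon of a point source -- Existence}\label{sec:exist}

In this section and the next we place $p_i$ at the origin, drop the index $i$, and write $r=|x|$. The number $\e$ is assumed to be below a universal threshold, and the constants in $O(\cdot)$ are universal. Put $a=\chi^{(i)}$ and $b=\psi^{(i)}$, so that $a,b\ge1$. Put also $\hat a=a(0)$ and $\hat b=b(0)$. The other sources enter only through the following observation:
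\begin{equation}\label{eq:convex}
a/\hat a\text{ and }b/\hat b\text{ are convex combinations of $1$ and functions }k_q(x)=\frac{|q|}{|x-q|},\ \ |q|\ge\sigma.
\end{equation}
Our metric is conformal to a cylinder:
$$g\BL=W^2\big((d\ln r)^2+g_{S^2}\big),\qquad W=r\chi\BL\psi\BL=rab+\alpha b+\beta a+\frac{\alpha\beta}{r}.$$
If a surface has unit normal $N$ and mean curvature $H_{\rm cyl}$ in the cylinder, then its mean curvature $H$ for $g\BL$ is given by
\begin{equation}\label{eq:conformal}
WH=H_{\rm cyl}+2N(\ln W).
\end{equation}
We always take $N$ to point away from the source.

\subsection{A normal form for the metric}
Assume that $\alpha\beta\ne0$. Write $x=\rho e^t\omega$ with $\omega\in S^2$, and let $\Omega=\{|t|\le2\}$.

\begin{lemma}\label{lem:normal}
On $\Omega$ the function $W$ is a constant multiple of $1+\kappa F$, where
$$0<\kappa\le\tfrac12,\qquad F=2\cosh t+E,\qquad \|E\|_{C^4(\Omega)}=O(\e).$$
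\end{lemma}

\begin{proof}
Put $\tilde a=a/\hat a$, $\tilde b=b/\hat b$, $\tilde\alpha=\alpha/\hat a$ and $\tilde\beta=\beta/\hat b$, so that $\rho^2=\tilde\alpha\tilde\beta$. Then
$$\frac{W}{\hat a\hat b}=\tilde\alpha+\tilde\beta+\rho\,(2\cosh t+E),\qquad E=e^t(\tilde a\tilde b-1)+\frac{\tilde\alpha}{\rho}(\tilde b-1)+\frac{\tilde\beta}{\rho}(\tilde a-1).$$
Take $\kappa=\rho/(\tilde\alpha+\tilde\beta)$. On $\Omega$ the function $k_q=\big|\frac{q}{|q|}-\frac{\rho}{|q|}e^t\omega\big|^{-1}$ depends smoothly on the small parameter $\rho/|q|$, and it equals $1$ when this parameter vanishes. By \eqref{eq:convex}, both $\tilde a-1$ and $\tilde b-1$ are therefore $O(\rho/\sigma)$ in $C^4(\Omega)$. Since $\rho,\tilde\alpha,\tilde\beta\le m$, the bound on $E$ follows.
\end{proof}

\subsection{The minimal surface equation}
Let $\nabla$, $\dv$ and $\Delta$ act in the variable $\omega$. The graph $t=u(\omega)$ has normal $N=(\partial_t-\nabla u)/J$, where $J=\sqrt{1+|\nabla u|^2}$. Thus \eqref{eq:conformal} becomes
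\begin{equation}\label{eq:H}
WH=-\dv\frac{\nabla u}{J}+\frac{2\kappa}{J}\,G_u\big|_{t=u},\qquad G_u(t,\omega):=\frac{F_t-\langle\nabla F,\nabla u\rangle}{1+\kappa F}.
\end{equation}
When $E=0$, the linearization at $u=0$ is $-\Delta+\frac{4\kappa}{1+2\kappa}$. Its inverse blows up in the extreme limit $\kappa\to0$, but only on constant functions. In the spirit of a Lyapunov-Schmidt reduction, we therefore scale the mean and the oscillation of $u$ differently:
$$u=\bar v+\kappa(v-\bar v),\qquad \bar v:=\text{the average of $v$ over }S^2.$$
Now $\nabla u=\kappa\nabla v$, and so $WH=-\kappa\,\T(\kappa,E,v)$, where
$$\T(\kappa,E,v):=\dv\frac{\nabla v}{J}-\frac2J\,G_u\big|_{t=u}.$$
This expression makes sense at $\kappa=0$ too.

\subsection{Solving the equation}
Regard $\kappa$, $E$ and $v$ as independent variables. Then $\T$ is a $C^1$ map from a neighborhood of $[0,\frac12]\times\{0\}\times\{0\}$ in $\R\times C^4(\Omega)\times C^{2,1/2}(S^2)$ to $C^{0,1/2}(S^2)$. Indeed, it is built from bounded linear maps, products, smooth functions and the substitution $(E,u)\mapsto(E,dE)|_{t=u}$. The substitution is a $C^1$ map into $C^1(S^2)$ because $dE$ has three continuous derivatives.

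We have $\T(\kappa,0,0)=0$, and the derivative in $v$ at this point is
$$w\longmapsto\Delta w-\frac{4}{1+2\kappa}\big(\bar w+\kappa(w-\bar w)\big).$$
On constants this is multiplication by $-\frac4{1+2\kappa}$. On functions of average zero it is $\Delta-\frac{4\kappa}{1+2\kappa}$. It is therefore an isomorphism for every $\kappa\in[0,\frac12]$, \emph{including} $\kappa=0$.

Near each point $(\kappa_0,0)$ with $\kappa_0\in[0,\frac12]$, the implicit function theorem gives a $C^1$ solution map $(\kappa,E)\mapsto v$ for the equation $\T=0$. By local uniqueness this map vanishes when $E=0$, so $\|v\|_{C^{2,1/2}}=O(\|E\|_{C^4})$ on a smaller neighborhood. Finitely many of these neighborhoods cover $[0,\frac12]\times\{0\}$. The map $\T$ does not depend on the metric, so the resulting constants are universal.

By Lemma \ref{lem:normal}, we obtain for small $\e$ a minimal graph $\Sigma=\{t=u(\omega)\}$ with
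\begin{equation}\label{eq:u}
\|u\|_{C^1}=O(\e).
\end{equation}
It is smooth by elliptic regularity. Taking $S=\rho e^u$, and decreasing $\e_0$ so that $C_0\e_0\le\frac12$, proves the existence statement in Theorem \ref{thm:horizon}.

\section{The horizon of a point source -- Uniqueness}

We use the usual comparison at a point of contact. If a minimal surface touches a surface $\Gamma$ from the inner side, then $\Gamma$ has $H\le0$ at that point. If it touches from the outer side, then $H\ge0$. Chru\'sciel and Mazzeo \cite[Section 3]{CM} apply this to round spheres in the Schwarzschild metric, and they point out that the implicit function theorem extends the argument to nearly Schwarzschild necks. The two families of barriers below are those of \cite[Section 3]{BS}.

\subsection{Comparison with spheres}
Here $\alpha\beta=0$ is allowed.

\begin{lemma}\label{lem:spheres}
If $\e\le\frac1{24}$, every minimal surface in $0<r\le\sigma/2$ lies in $\rho/4\le r\le3\rho$.
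\end{lemma}

\begin{proof}
For $r\le|q|/2$ we have $\frac23\le k_q\le2$ and $|\partial_rk_q|\le2k_q/|q|$. Moreover,
$$\frac{r\,\partial_rk_q}{k_q}=\frac12\left(\frac{|q|^2-r^2}{|x-q|^2}-1\right)\in\big[-\tfrac13,1\big],$$
because $|q|-r\le|x-q|\le|q|+r$. By \eqref{eq:convex} it follows that, for $r\le\sigma/2$,
$$\tfrac23\hat a\le a\le2\hat a,\qquad |a_r|\le2a/\sigma,\qquad -\tfrac13a\le ra_r\le a,$$
and likewise for $b$. In the identity
$$W_r+\frac{\alpha\beta}{r^2}=ab\Big(1+\frac{ra_r}{a}+\frac{rb_r}{b}\Big)+(\alpha b_r+\beta a_r),$$
the first term on the right lies between $ab/3$ and $3ab$. The second is at most $2\e ab$ in absolute value, since $a,b\ge1$. The sum thus lies between $ab/4$ and $4ab$. As $\alpha\beta=\hat a\hat b\rho^2$, we get
$$\frac19-\frac{\rho^2}{r^2}\le\frac{W_r}{\hat a\hat b}\le16-\frac{\rho^2}{r^2}.$$
By \eqref{eq:conformal}, the mean curvature of a coordinate sphere has the sign of $W_r$. At the outermost point of a minimal surface we therefore have $W_r\le0$, so $r\le3\rho$. At the innermost point we have $W_r\ge0$, so $r\ge\rho/4$.
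\end{proof}

For an extreme source $\rho=0$, so part (2) of Theorem \ref{thm:horizon} follows.

\subsection{Comparison with dilates of $\Sigma$}
Let $\alpha\beta\neq0$, and let $\Sigma'$ be a minimal surface in $0<r\le\sigma/2$. By Lemma \ref{lem:spheres} it lies in $|t|<2$. On $\Omega$, Lemma \ref{lem:normal} and \eqref{eq:u} give
$$\partial_tG_u=\partial_t\frac{2\sinh t}{1+2\kappa\cosh t}+O(\e)=\frac{2\cosh t+4\kappa}{(1+2\kappa\cosh t)^2}+O(\e)>0$$
for small $\e$, uniformly in $\kappa$. Replacing $u$ by $u+s$, with $s$ constant, changes neither $\nabla u$ nor $G_u$. Since $\Sigma$ is minimal, \eqref{eq:H} shows that at its points in $\Omega$ the graph of $u+s$ has
$$WH=\frac{2\kappa}{J}\big(G_u|_{t=u+s}-G_u|_{t=u}\big),$$
which has the sign of $s$.

Let $s$ be the maximum of $t-u(\omega)$ on $\Sigma'$. Then $\Sigma'$ touches the graph of $u+s$ from the inner side, and so $s\le0$. In the same way, the minimum of $t-u(\omega)$ on $\Sigma'$ is non-negative. Thus $\Sigma'$ lies in $\Sigma$. Being closed and immersed, it covers all of $\Sigma$. This completes the proof of Theorem \ref{thm:horizon}. \qed

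\section{Brill-Lindquist-Riemann sums: the conformal factors}

From here on we omit $n$ from $p_{i,n}$, $\alpha_{i,n}$, $\beta_{i,n}$ and $m_{i,n}$. The integrals of $|x-y|^{-1}$ and $|x-y|^{-2}$ over $y\in[-1,1]^3$ are bounded uniformly in $x$. In particular, $1\le\chi,\psi\le C$.

\begin{lemma}\label{lem:riemann}
If $p_i$ is a center nearest to $x\in\R^3$, whether or not it is a source, then
$$|\chi_n^{(i)}(x)-\chi(x)|+|\psi_n^{(i)}(x)-\psi(x)|\le C/n.$$
\end{lemma}

\begin{proof}
Let $j\ne i$, and let $y$ lie in the cube centered at $p_j$. Then $|x-p_j|\ge\frac1{2n}$ and $|y-p_j|\le\frac{\sqrt3}{2n}$, so $|x-y|\le3|x-p_j|$. Also $|n^3\alpha_j-A(y)|\le C/n$. Hence
$$\left|\frac{n^3\alpha_j}{|x-p_j|}-\frac{A(y)}{|x-y|}\right|\le\frac{n^3\alpha_j\,|y-p_j|}{|x-p_j|\,|x-y|}+\frac{|n^3\alpha_j-A(y)|}{|x-y|}\le\frac Cn\left(\frac1{|x-y|^2}+\frac1{|x-y|}\right).$$
Integrate over the cube and sum over $j\neq i$. The remaining cube contributes at most $C/n^2$ to $\chi(x)$. The same argument applies to $\psi$.
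\end{proof}

Let $\U$ be $B_R$ with the open balls of radius $n^{-2}$ about the sources removed. The closures of these balls lie in $B_R$ and are at least $\frac1{2n}$ apart, and $0\in\U\subseteq\V_{n,R}$. The part of $\V_{n,R}$ in the ball about $p_i$ is called the \emph{neck} at $p_i$.

\begin{corollary}
We have
\begin{align}
\chi\psi&\le(1+C/n)\,\chi_n\psi_n&&\text{on }\V_{n,R},\label{eq:below}\\
\chi_n\psi_n&\le(1+C/n)\,\chi\psi\le C&&\text{on }\U,\label{eq:above}\\
m_i/r\le\chi_n\psi_n&\le C(1+m_i/r)&&\text{on the neck at $p_i$, where }r=|x-p_i|.\label{eq:neck}
\end{align}
\end{corollary}

\begin{proof}
The terms $\alpha_i/r$ and $\beta_i/r$ omitted in Lemma \ref{lem:riemann} are non-negative, and on $\U$ they are at most $C/n$. As all four factors are at least $1$, this gives \eqref{eq:below} and \eqref{eq:above}.

In the ball of radius $n^{-2}$ about $p_i$ we have $1\le\chi_n^{(i)},\psi_n^{(i)}\le C$. Therefore
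$$m_i/r\le\chi_n\psi_n\le C\big(1+m_i/r+\alpha_i\beta_i/r^2\big).$$
By Theorem \ref{thm:horizon}, the points of the neck satisfy
\begin{equation}\label{eq:outside}
r\ge\rho_i/2\ge\sqrt{\alpha_i\beta_i}/C.
\end{equation}
So $\alpha_i\beta_i/r^2\le C$ there, and \eqref{eq:neck} follows.
\end{proof}

\section{Brill-Lindquist-Riemann sums: the necks}

Define the \emph{depth} of a point $x$ of the neck at $p_i$ to be
$$\delta(x):=\int_{|x-p_i|}^{n^{-2}}\frac{m_i}{r}\,dr=m_i\ln\frac{1}{n^2|x-p_i|}.$$

\begin{lemma}\label{lem:necks}
Let $x$ be a point of a neck, and let $L\ge0$.
\begin{enumerate}
\item We have $\delta(x)\le d_n(0,x)$ and $\delta(x)\le\ell_n+C/n^3$.
\item We have $d_n(x,\U)\le C(n^{-2}+\delta(x))$.
\item The points of depth at most $L$, in all the necks together, have $g_n$-volume at most $C(1+L)/n^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path from $0$ to $x$ crosses every sphere about $p_i$ with radius between $|x-p_i|$ and $n^{-2}$. By \eqref{eq:neck} its length is at least $\delta(x)$. The second bound is trivial if $\ell_n=\infty$. Otherwise \eqref{eq:outside} gives $\delta(x)\le m_i\big(C+\frac12|\ln(\alpha_i\beta_i)|\big)$.

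(2) The horizon, if there is one, is a radial graph. So the outward radial segment from $x$ to $\U$ stays in $\V_{n,R}$, and \eqref{eq:neck} bounds its length.

(3) By \eqref{eq:neck}, the neck at $p_i$ contributes at most
$$C\int_{n^{-2}e^{-L/m_i}}^{n^{-2}}\Big(r^2+\frac{m_i^3}{r}\Big)\,dr\le C\big(n^{-6}+m_i^2L\big)\le\frac{C(1+L)}{n^6}.$$
There are at most $8n^3$ necks.
\end{proof}

\section{The Gromov-Hausdorff limit}

Recall that the Gromov-Hausdorff distance between two metric spaces is the infimum of the Hausdorff distances between their images under distance preserving maps into a common metric space. We construct one such pair of maps, and we use it again in Section \ref{sec:IF}.

\subsection{Comparing distances}
Let $d_\U$ be the length distance of $(\U,g_n)$. The detour argument below comes from \cite{SS} and \cite[Lemma 6.2]{BS}.

\begin{lemma}\label{lem:distance}
For all $x,y\in\U$ we have $d_\U(x,y)\le C|x-y|$ and
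$$d(x,y)-CR/n\le d_n(x,y)\le d_\U(x,y)\le d(x,y)+CR/n.$$
\end{lemma}

\begin{proof}
In the segment from $x$ to $y$, replace each chord of a removed ball by a shortest arc on its boundary sphere. This gives a path in $\U$ of Euclidean length at most $\frac\pi2|x-y|$. By \eqref{eq:above} we get $d_n(x,y)\le d_\U(x,y)\le C|x-y|\le CR$. By \eqref{eq:below} we have $d\le(1+C/n)d_n$, and the lower bound follows.

For the upper bound, take a path $\gamma$ in $B_R$ from $x$ to $y$ of $g$-length $\Lambda\le d(x,y)+1/n\le CR$. Follow $\gamma$ until it first meets the closure of a removed ball. Go along a shortest arc of the boundary sphere to the last point at which $\gamma$ meets that closed ball, and continue in the same way. No ball is used twice, the balls are at least $\frac1{2n}$ apart, and $g\ge\geucl$. So there are at most $1+2n\Lambda$ arcs. The new path lies in $\U$, and by \eqref{eq:above} its $g_n$-length is at most
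\[(1+C/n)\Lambda+(1+2n\Lambda)\,Cn^{-2}\le d(x,y)+CR/n.\qedhere\]
\end{proof}

\subsection{A common ambient space}
Let $(\V,d')$ denote either $(\V_{n,R},d_n)$ or $\V_{n,R,R'}$ with one of its two distances. In the latter case take $n$ so large that $R_0+CR/n<R'$. Lemma \ref{lem:distance} then shows that $\U\subseteq\V$. In all cases $d_n\le d'\le d_\U$ on $\U$, and so
\begin{equation}\label{eq:dprime}
d'(x,y)\le C|x-y|\quad\text{and}\quad|d'(x,y)-d(x,y)|\le h:=CR/n\qquad\text{for }x,y\in\U.
\end{equation}

\begin{lemma}\label{lem:embed}
There are distance preserving maps $\iota_n$ of $(\V,d')$ and $\iota$ of $(B_R,d)$ into a Banach space $Z$ such that $\|\iota_n(z)-\iota(z)\|\le h$ for all $z\in\U$.
\end{lemma}

\begin{proof}
We use the standard gluing of two spaces along a correspondence \cite[Section 7.3]{BBI}. On the disjoint union $\V\sqcup B_R$ keep $d'$ and $d$ on the two pieces, and let the distance from $x\in\V$ to $y\in B_R$ be
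$$\inf_{z\in\U}\big(d'(x,z)+h+d(z,y)\big).$$
The triangle inequality follows from $|d'-d|\le h$ on $\U$, and the two copies of any $z\in\U$ are at distance $h$. Finally, the Kuratowski map $x\mapsto\mathrm{dist}(x,\cdot)$ embeds this bounded metric space isometrically in its space of bounded functions.
\end{proof}

\subsection{The proof of Theorem \ref{thm:GH}}
By Lemma \ref{lem:necks}, every point of $\V_{n,R}$ lies within $C(n^{-2}+\ell_n)$ of $\U$. Every point of $(B_R,d)$ lies within $Cn^{-2}$ of $\U$. Hence the Hausdorff distance between $\iota_n(\V_{n,R})$ and $\iota(B_R)$ is at most $h+C(n^{-2}+\ell_n)$. \qed

\section{The intrinsic flat limit}\label{sec:IF}

\subsection{A review of the intrinsic flat distance}\label{sec:IFreview}
We use the currents of Ambrosio and Kirchheim \cite{AK}. Integration over an oriented Riemannian region $X$ of finite volume is an integer rectifiable current $\cur X$, whose mass $\M$ is the volume. Such a current is called integral if its boundary has finite mass. Push-forward by a $\lambda$-Lipschitz map commutes with the boundary, preserves integer rectifiability, and multiplies the mass of a $k$-dimensional current by at most $\lambda^k$.

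The intrinsic flat distance $d_{\mathcal{IF}}(X_1,X_2)$ of Sormani and Wenger \cite{SW} is the infimum of $\M(P)+\M(Q)$. Here the infimum is over all distance preserving maps $\iota_1,\iota_2$ into a common complete metric space, and over all integral currents $P,Q$ in that space with
$$\iota_{1\#}\cur{X_1}-\iota_{2\#}\cur{X_2}=P+\partial Q.$$
We obtain $P$ and $Q$ from the classical homotopy formula \cite[4.1.9]{F}. For closely related estimates, comparing two bi-Lipschitz equivalent distances on one space, see \cite[Section 5]{SW} and the appendix of \cite{HLS}.

\subsection{The proof of Theorem \ref{thm:IF}}
Take the maps of Lemma \ref{lem:embed}, and define $\Psi:[0,h]\times\U\to Z$ by
$$\Psi(s,x)=\Big(1-\frac sh\Big)\iota(x)+\frac sh\,\iota_n(x).$$
On $\U$ the maps $\iota_n$ and $\iota$ are $C$-Lipschitz for the \emph{Euclidean} distance, by \eqref{eq:dprime} and the convexity of $B_R$. Since $\|\iota_n-\iota\|\le h$ on $\U$, it follows that $\Psi$ is $C$-Lipschitz on the Euclidean region $[0,h]\times\U\subseteq\R^4$. It extends to the closure with the same constant.

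Push forward the boundary of this region, which consists of its top, its bottom and its side. We get
$$\iota_{n\#}\cur\V-\iota_\#\cur{B_R}=P+\partial Q,$$
where $Q=\Psi_\#\cur{[0,h]\times\U}$ and
$$P=\Psi_\#\cur{[0,h]\times\partial\U}+\iota_{n\#}\cur{\V\smallsetminus\U}-\iota_\#\cur{B_R\smallsetminus\U}.$$
The current $Q$ is integral. So is $P$, since it is a difference of integral currents.

The Euclidean volume of $\U$ is at most $\frac43\pi R^3$, and the Euclidean area of $\partial\U$ is at most $4\pi R^2+32\pi/n$. Also $\Vol_g(B_R\smallsetminus\U)\le C/n^3$. Therefore
$$\M(P)+\M(Q)\le ChR^3+C/n^3+\Vol_{g_n}(\V\smallsetminus\U).$$
By part (1) of Lemma \ref{lem:necks}, the points of $\V\smallsetminus\U$ have depth at most $L$, where $L=\ell_n+C/n^3$ if $\V=\V_{n,R}$ and $L=R'$ if $\V=\V_{n,R,R'}$. Part (3) of that lemma now gives
$$d_{\mathcal{IF}}\big((\V,d'),(B_R,d)\big)\le C\Big(\frac{R^4}{n}+\frac{L}{n^3}\Big),$$
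which proves both parts of the theorem. \qed

\begin{remark}
The statement of Theorem \ref{thm:IF}(2), here as in \cite{BS}, presupposes that $\cur{\V_{n,R,R'}}$ is an integral current. For the restricted distance, see \cite[Lemma 2.35]{S}. For completeness we check it for both distances and every $R'$.

Fix $n$ and work in the completion of $\V_{n,R}$, a Riemannian manifold with boundary. Let $f=d_n(0,\cdot)$. It suffices to show that $\Vol\{R'-s<f<R'\}=O(s)$ as $s\to0$. The slicing theorem \cite[Theorem 5.6]{AK} then gives radii $R_k\uparrow R'$ for which the currents $\partial\cur{\{f<R_k\}}$ have bounded mass. This holds in either distance, as the two agree locally on $\{f<R'\}$. Lower semicontinuity of mass then bounds the mass of $\partial\cur{\{f<R'\}}$.

For small $\eta>0$, each ball of radius $3\eta$ centered in the compact set $\{f\le R'\}$ lies in one of finitely many convex coordinate charts. The homothety of ratio $1-\theta$ about its center moves its points by $O(\theta\eta)$. So it multiplies the lengths of curves in the ball by at most $(1-\theta)(1+O(\theta\eta))\le1-\theta/2$. Split $\{f=R'-\eta\}$ into finitely many sets $K$, so small that for every $\theta\in(0,1)$ the homothety about a chosen point of $K$ moves the points of $K$ by at most $\theta\eta/4$. This homothety maps $\{d_n(\cdot,K)<\eta\}$ into $\{d_n(\cdot,K)\le\eta-\theta\eta/4\}$, so the difference of these two sets has volume $O(\theta)$. These differences cover $\{R'-\theta\eta/4<f<R'\}$, which proves the claim.
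\end{remark}

\end{document}
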